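\documentclass{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ETh}{E_{\mathrm{Th}}}
\begin{document}
\title{Universal Bounds on the Thermoelectric Transport Properties
of Disordered Systems across the Metal-Insulator Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
  The thermoelectric transport properties of disordered tight-binding
  systems are bounded at arbitrary Fermi energy, including the
  mobility edge. For site energies with a Lorentzian component of any
  width $\gamma>0$, we prove that the logarithmic energy derivative of
  the averaged conductance never exceeds $2/\sqrt{\gamma\ETh}$ in
  magnitude, where $\ETh$ is the Thouless energy. If coherent transport
  is cut off at a dephasing time $\tau_\varphi\propto T^{-p}$ with
  $p<2$, it follows that the thermoelectric power $S$ and the deviation
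  of the Lorenz number $L_0$ from $\pi^2/3$ are $O(T^{1-p/2})$. This
  holds in any dimension and uses neither experimental input nor a
  scaling hypothesis. When finite-size scaling of the conductance is
  assumed in addition, we obtain the scaling functions and
  temperature prefactors of $S$ and $L_0$.
\end{abstract}

%%% Introduction

\noindent Near the metal-insulator transition (MIT) of a disordered
system, the scaling theory of localization \cite{AbrALR79,KraM93}
reduces the d.c.\ conductivity $\sigma$ to a function of one variable.
In $d$ dimensions one expects \cite{Weg76,BelK94}
\begin{equation}
\frac{\sigma(t,T)}{T^{(d-2)/z}}
=\mathcal{F}\left(\frac{t}{T^{1/\nu z}}\right), \label{scaling}
\end{equation}
with $T$ the temperature, $t$ the distance of the Fermi energy from the
mobility edge $E_c$, and $\nu$ and $z$ the correlation length and
dynamical exponents. The thermoelectric power $S$, the thermal
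conductivity $K$ and the Lorenz number $L_0$ also depend on how the
conductivity varies with energy inside the thermal window. If a sharp
power law is taken for this variation, $S$ and $L_0$ have
$\nu$-dependent values at the MIT \cite{SivI86,EndB94,VilRS99}. Later
analyses start from the same power law \cite{ImrA10,YamAEH17}.
Villagonzalo \textit{et al}.\ \cite{VilRSM00a,VilRSM00b} used instead a
fit to the $T$-dependent conductivity of Si:P \cite{WafPL99}. They found
numerically that all four quantities scale with $z\approx3$, that $S$
and $L_0$ require extra prefactors, and that $S\to0$ and
$L_0\to\pi^2/3$. However, in both approaches the decisive energy
dependence is an input. Calculations at the MIT which start from the
Hamiltonian are numerical \cite{CroR05}. The rigorous work on this
energy dependence known to us concerns strong disorder \cite{BelH07}
or, in a recent preprint, the weakly disordered metal \cite{Gao26}. The
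argument of Harris \cite{Har74} and Chayes \textit{et al}.\
\cite{ChaCFS86} does apply at the MIT, where it gives $\nu\ge2/d$, but
it deteriorates with the sample volume however well the sample conducts.

Here we derive the required control of the energy dependence from the
Hamiltonian. A level width $\eta$ by itself guarantees smoothness only
on the scale $\eta$, which is not enough when $\eta\lesssim T$. We show
that averaging over Lorentzian disorder of width $\gamma$ enlarges this
scale to $\sqrt{\gamma\eta}$. The main result, (i) below, establishes
$S\to0$ and $L_0\to\pi^2/3$ with explicit error bounds in the metallic,
critical and insulating regimes alike. Result (ii) treats macroscopic
samples with uniform broadening, and result (iii) leads to the
prefactors.

%%% Theoretical Background

We use the same linear-response formulation \cite{CheT61,Kub57,Gre58} as
Ref.\ \cite{VilRSM00a}. We set $k_B=|e|=1$ and measure conductances in
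units of $e^2/h$. Let $A(E)$ be the conductivity at energy $E$, and let
$\mu$ be the chemical potential. The kinetic coefficients are
proportional to
\begin{equation}
I_k=\int_{-\infty}^{\infty}x^kA(\mu+xT)\,\omega(x)\,dx,
\qquad \omega(x)=\frac{1}{4\cosh^2(x/2)}, \label{moments}
\end{equation}
and
\begin{equation}
\sigma=I_0,\qquad S=-\frac{I_1}{I_0},\qquad
L_0=\frac{I_2}{I_0}-S^2,\qquad K=T\sigma L_0. \label{coeff}
\end{equation}
We shall need the moments $m_k=\int|x|^k\omega\,dx$, namely $m_0=1$,
$m_2=\pi^2/3$, $m_3=9\zeta(3)$ and $m_4=7\pi^4/15$. Inelastic processes
enter Eq.\ (\ref{moments}) only through the $T$ dependence of $A$.
Interaction corrections and hopping with energy exchange lie outside
this formulation, and hence outside our results.

%%% Method

To define $A(E)$ microscopically, consider a cube of side $L$ and volume
$\Omega=L^d$ which contains $n$ sites. Its Hamiltonian is
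\begin{equation}
H=H_0+V,\qquad V=\mathrm{diag}(V_1,\dots,V_n),\qquad
P(v)=\frac{\gamma/\pi}{v^2+\gamma^2}, \label{model}
\end{equation}
where the $V_j$ are independent with density $P$. The Hermitian matrix
$H_0$ is arbitrary, either fixed or random and independent of $V$. It
may describe an amorphous structure, a magnetic field or further
potential disorder. For nearest-neighbor hopping, Eq.\ (\ref{model}) is
the Lloyd model \cite{Llo69}, whose MIT in $d=3$ is found numerically to
have the same exponent as that for box or Gaussian disorder
\cite{SleO99}. We write $\langle\cdots\rangle$ for the full disorder
average.

We attach $M$ channels through a fixed $n\times M$ matrix $W$. The Green
function and the unitary scattering matrix are
\begin{equation}
G(E)=(E-H+iWW^\dagger)^{-1},\qquad U(E)=1-2iW^\dagger G(E)W .
\end{equation}
At each $E$ the inverse exists almost surely, since the determinant is a
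nonzero polynomial in the $V_j$. Channel $\alpha$ is assigned a
coordinate $X_\alpha\in[0,L]$ along the current, and we set
\begin{equation}
A(E)=\frac{1}{2\Omega}\sum_{\alpha,\beta}(X_\alpha-X_\beta)^2
\left\langle|U_{\alpha\beta}(E)|^2\right\rangle . \label{defA}
\end{equation}
This covers two standard descriptions. In the \textit{Landauer case}
the channels form two contacts at $X=0$ and $X=L$. Then $A=L^{2-d}g$,
where $g(E)$ is the mean conductance. In the \textit{Kubo case}
$W=\sqrt\eta\,\mathbf{1}$ and the $X_\alpha$ are the site coordinates.
Then $A$ is the Kubo-Greenwood conductivity with level width $\eta$. We
assume throughout that $A(\mu)>0$.

The mean density of states and the Thouless energy are
\begin{equation}
\rho(E)=-\frac{\im\Tr\langle R(E)\rangle}{\pi\Omega},\qquad
\ETh=\frac{A(\mu)}{2\pi\rho(\mu)L^2}, \label{thouless}
\end{equation}
where $R(E)=(E+i\gamma-H_0+iWW^\dagger)^{-1}$ is Lloyd's expression for
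the average of $G$ over $V$ \cite{Llo69}. By the Einstein relation,
$\ETh=\hbar D/L^2$ with $D$ the diffusion constant on the scale $L$.
Following Thouless \cite{Tho77}, we include dephasing in the Landauer
case by choosing for $L$ the largest length with
\begin{equation}
\ETh\ge\hbar/\tau_\varphi,\qquad \tau_\varphi\propto T^{-p}.
\label{dephasing}
\end{equation}
Only this inequality will be used. At a critical point $g$ is
independent of $L$, so that $L\propto T^{-p/d}$ and $z=d/p$. The value
$z=d$ thus corresponds to $p=1$.

Our method is to compare two energies in two \textit{different} samples.
Let $\|Y\|_2^2=\Tr Y^\dagger Y$. We shall construct, for any real $\mu$
and $E$, a potential $\tilde V$ such that $(H_0,\tilde V)$ has the same
distribution as $(H_0,V)$ and
\begin{equation}
\left\langle\|U-\tilde U\|_2^2\right\rangle
\le\frac{4\pi\rho(\mu)\Omega}{\gamma}\,(E-\mu)^2 . \label{coupling}
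\end{equation}
Here $U$ belongs to $H_0+V$ at energy $\mu$, and $\tilde U$ belongs to
$H_0+\tilde V$ at energy $E$. Two ingredients are known. A Lorentzian
site energy is equivalent to an extra channel closed with a random phase
\cite{RoyK07}; see also Ref.\ \cite{Bro95}. Adaptive shifts of uniform
angles have been used to couple random walks on matrix groups
\cite{Oli09,Sep26}. The new ingredient is the inequality
(\ref{contraction}) below, which remains valid for arbitrarily sharp
resonances. The construction has three steps.

In the first step we replace $V$ by $n$ open channels. Let
$\mathcal{W}=(W,\sqrt\gamma\,\mathbf{1})$ and
$\mathcal{U}(E)=1-2i\mathcal{W}^\dagger R(E)\mathcal{W}$. Since
$\mathcal{W}\mathcal{W}^\dagger=WW^\dagger+\gamma$, the matrix
$B=i(R-R^\dagger)/2$ satisfies
\begin{equation}
B=R^\dagger\mathcal{W}\mathcal{W}^\dagger R
=R\,\mathcal{W}\mathcal{W}^\dagger R^\dagger,\qquad
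\|B\|\le\|R\|\le1/\gamma .
\end{equation}
In particular $\mathcal{U}$ is unitary. The resolvent identity gives
\[
\mathcal{U}(E)-\mathcal{U}(\mu)
=2i(E-\mu)\,\mathcal{W}^\dagger R(E)R(\mu)\mathcal{W}.
\]
We have $\|\mathcal{W}^\dagger R(E)\|^2=\|B(E)\|$ and
$\|R(\mu)\mathcal{W}\|_2^2=\Tr B(\mu)$. Therefore
\begin{equation}
\left\langle\|\mathcal{U}(E)-\mathcal{U}(\mu)\|_2^2\right\rangle
\le\frac{4(E-\mu)^2}{\gamma}\langle\Tr B(\mu)\rangle
=\frac{4\pi\rho(\mu)\Omega}{\gamma}\,(E-\mu)^2 . \label{open}
\end{equation}
To recover $V$, let $\phi$ be the vector of incoming amplitudes and
$\psi=2R\mathcal{W}\phi$. The outgoing amplitudes are
$\chi=\mathcal{U}\phi=\phi-i\mathcal{W}^\dagger\psi$. We close the extra
channel at site $j$ by requiring $\phi_j=w_j\chi_j$ with
$w_j=\exp(i\theta_j)\ne1$. Then
$\phi_j=i\sqrt\gamma\,\psi_jw_j/(w_j-1)$, and so
\[
2\sqrt\gamma\,\phi_j-i\gamma\psi_j=\gamma\cot(\theta_j/2)\,\psi_j .
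\]
The equation $R^{-1}\psi=2\mathcal{W}\phi$ becomes
$(E-H_0-V+iWW^\dagger)\psi=2W\phi'$, where $\phi'$ is the part of $\phi$
in the $M$ physical channels and $V_j=\gamma\cot(\theta_j/2)$. Hence
closing all extra channels turns $\mathcal{U}(E)$ into $U(E)$.
Independent uniform phases $\theta_j$ give exactly the distribution
(\ref{model}).

In the second step we close a single channel of an arbitrary unitary
matrix $Y$ of order $N+1$. Eliminating the last channel gives
\begin{equation}
Y=\begin{pmatrix}Y_0&u\\ v^{\mathsf T}&s\end{pmatrix}
\quad\longrightarrow\quad
Y[w]=Y_0+\frac{w}{1-sw}\,uv^{\mathsf T}. \label{closing}
\end{equation}
Unitarity implies $\|u\|^2=\|v\|^2=1-|s|^2$. For $|s|=1$ the channel
decouples and $Y[w]=Y_0$. For $|w|=1$ the closed channel absorbs no
flux, so $Y[w]$ is again unitary. We claim that \textit{for any two
unitary matrices $Y$ and $\tilde Y$ of the same order there is a number
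$\xi$ with $|\xi|=1$ such that}
\begin{equation}
\int_0^{2\pi}\frac{d\theta}{2\pi}\,
\left\|Y[e^{i\theta}]-\tilde Y[\xi e^{i\theta}]\right\|_2^2
\le\|Y-\tilde Y\|_2^2 . \label{contraction}
\end{equation}

To prove this, let $a=\tilde u^\dagger u$, $b=\tilde v^\dagger v$ and
$q=\tilde s^*s$. By the Cauchy-Schwarz inequality,
\begin{equation}
|a|,|b|\le\sqrt{(1-|s|^2)(1-|\tilde s|^2)}\le1-|q| . \label{ab}
\end{equation}
Half of the right-hand side of Eq.\ (\ref{contraction}) equals
$N+1-\re(\Tr\tilde Y_0^\dagger Y_0+a+b+q)$. On the left-hand side we
expand $w/(1-sw)=\sum_{k\ge1}s^{k-1}w^k$ and integrate term by term.
Half of that side then equals
$N-\re[\Tr\tilde Y_0^\dagger Y_0+ab/(\xi-q)]$, where the last term is
absent if $ab=0$. Thus we have to find $\xi$ with
\begin{equation}
\Phi=1-\re(a+b+q)+\re\frac{ab}{\xi-q}\ge0 .
\end{equation}
If $ab=0$, this follows from Eq.\ (\ref{ab}), and we take $\xi=1$.
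Otherwise $|q|<1$. As $\xi$ runs over the unit circle, $1/(\xi-q)$ runs
over the circle with center $q^*/(1-|q|^2)$ and radius $1/(1-|q|^2)$. We
take the unique $\xi$ which maximizes $\Phi$, and obtain
\begin{equation}
\Phi=1-\re(a+b+q)+\frac{|ab|+\re(abq^*)}{1-|q|^2}. \label{Phi}
\end{equation}
By symmetry we may assume $|b|\le|a|$. At fixed $a$, $q$ and $\arg b$,
the expression (\ref{Phi}) is an affine function of $|b|$, and it is
nonnegative at $b=0$ by Eq.\ (\ref{ab}). It therefore suffices to treat
$|b|=|a|$. In that case $a=ce^{i\vartheta}$ and $b=ce^{-i\vartheta}$
with real $\vartheta$, where $c=c_1+ic_2$ is a square root of $ab$ with
$c_1\ge0$. Hence $\re(a+b)\le2c_1$. Writing $q=q_1+iq_2$ and minimizing
over $c_2$, we find
\[
|ab|+\re(abq^*)=(1+q_1)c_1^2+2q_2c_1c_2+(1-q_1)c_2^2
\ge\frac{1-|q|^2}{1-q_1}\,c_1^2 .
\]
Consequently,
\[
\Phi\ge1-q_1-2c_1+\frac{c_1^2}{1-q_1}
=\frac{(1-q_1-c_1)^2}{1-q_1}\ge0 ,
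\]
which proves Eq.\ (\ref{contraction}).

In the third step we start from $\mathcal{U}(\mu)$ and $\mathcal{U}(E)$
and close their extra channels one after another. For channel $j$ we use
a fresh uniform phase factor $w_j$ in the first matrix and
$\tilde w_j=\xi_jw_j$ in the second. Here $\xi_j$ is chosen as above for
the current pair of matrices. It is a measurable function of $H_0$ and
$w_1,\dots,w_{j-1}$. Given these variables, $\tilde w_j$ is still
uniform. The $\tilde w_j$ are therefore uniform, mutually independent
and independent of $H_0$, and they define a potential $\tilde V$ with
the required distribution. By Eq.\ (\ref{contraction}), no closure
increases the mean squared distance between the two matrices. Equation
(\ref{open}) then yields Eq.\ (\ref{coupling}).

%%% Results

\medskip
We can now state the main result.

(i) \textit{For any $d$, $L$, $H_0$ and $W$, and all real $E$ and $\mu$,}
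\begin{equation}
\left|\sqrt{\frac{A(E)}{A(\mu)}}-1\right|
\le\frac{|E-\mu|}{\sqrt{\gamma\ETh}} . \label{main}
\end{equation}
\textit{If $\epsilon=T/\sqrt{\gamma\ETh}\le1/20$, then}
\begin{equation}
\left|\frac{\sigma}{A(\mu)}-1\right|\le4\epsilon,\qquad
|S|\le9\epsilon,\qquad
\left|L_0-\frac{\pi^2}{3}\right|\le47\epsilon . \label{bounds}
\end{equation}
\textit{Under the condition (\ref{dephasing}) one has
$\epsilon\le T\sqrt{\tau_\varphi/\hbar\gamma}$. Hence for $p<2$ both $S$
and $L_0-\pi^2/3$ are $O(T^{1-p/2})$, with constants independent of
$\mu$, $d$ and $H_0$.}

Indeed, by Eq.\ (\ref{defA}), $\sqrt A$ is a weighted mean-square
seminorm of the random matrix $U$, with weights at most $L^2/2\Omega$.
The triangle inequality and Eq.\ (\ref{coupling}) give
\[
\left|\sqrt{A(E)}-\sqrt{A(\mu)}\right|
\le\frac{L}{\sqrt{2\Omega}}\left\langle\|U-\tilde U\|_2^2\right\rangle^{1/2}
\le|E-\mu|\,L\sqrt{\frac{2\pi\rho(\mu)}{\gamma}} ,
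\]
which is Eq.\ (\ref{main}). Thus $A(\mu+xT)=A(\mu)[1+h(x)]^2$ with
$|h(x)|\le\epsilon|x|$. Put $J_k=I_k/A(\mu)$. The triangle inequality
with the weights $\omega$ and $x^2\omega$ gives
\[
\left|\sqrt{J_0}-1\right|\le\epsilon\sqrt{m_2}\le1.814\,\epsilon,\qquad
\left|\sqrt{J_2/m_2}-1\right|\le\epsilon\sqrt{m_4/m_2}\le3.718\,\epsilon .
\]
Since $\int x\omega\,dx=0$, we also have
$|J_1|\le2m_2\epsilon+m_3\epsilon^2$. For $\epsilon\le1/20$ it follows
that $|J_0-1|\le4\epsilon$, $J_0\ge0.82$ and $|J_1|\le7.13\,\epsilon$.
This proves the first two bounds in Eq.\ (\ref{bounds}). Moreover,
\[
m_2\left(\frac{1-3.718\,\epsilon}{1+1.814\,\epsilon}\right)^2-81\epsilon^2
\le L_0\le
m_2\left(\frac{1+3.718\,\epsilon}{1-1.814\,\epsilon}\right)^2 .
\]
The left-hand side is at least
$m_2(1-11.07\,\epsilon)-4.05\,\epsilon\ge m_2-41\epsilon$. The
right-hand side is convex in $\epsilon$ and is below $m_2+2.31$ at
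$\epsilon=1/20$, so it is at most $m_2+47\epsilon$. This completes the
proof of (i).

For $p=1$, which corresponds to the value $z=d$ aimed at in Ref.\
\cite{VilRSM00a}, the Wiedemann-Franz law thus holds up to
$O(\sqrt T)$ at every Fermi energy. Conversely, the finite critical
values of $S$ in Refs.\ \cite{SivI86,EndB94,VilRS99,ImrA10,YamAEH17}
can survive as $T\to0$ in the model (\ref{model}) only if the dephasing
rate is $O(T^2)$. Equation (\ref{main}) also contains the Harris bound.
Since $\pi\rho\Omega\le n/\gamma$, it gives
$|d\sqrt g/dE|\le\sqrt{2n}/\gamma$. For $n\propto L^d$, the conductance
can therefore converge to a nonconstant function of $(E-E_c)L^{1/\nu}$
only if $\nu\ge2/d$, in agreement with Ref.\ \cite{ChaCFS86}.

In the Kubo case the sample size may be replaced by the distance which
an electron actually travels. Define
\begin{equation}
\overline{r^k}=\frac{\eta}{\pi\rho\Omega}\sum_{\alpha,\beta}
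(X_\alpha-X_\beta)^k\left\langle|G_{\alpha\beta}|^2\right\rangle,
\qquad \kappa(E)=\overline{r^4}\Big/\left(\overline{r^2}\right)^2 .
\end{equation}
These are the moments and the kurtosis of a probability distribution,
because $\eta\langle\Tr G^\dagger G\rangle
=-\im\Tr\langle G\rangle=\pi\rho\Omega$.

(ii) \textit{In the Kubo case, for any volume and any energy,}
\begin{equation}
\left|\frac{d\ln A}{dE}\right|\le2\sqrt{\frac{\kappa(E)}{\gamma\eta}} .
\label{kubo}
\end{equation}
\textit{Let $\eta\propto T^p$ with $0<p<2$, and suppose that
$\kappa\le\kappa_0(T)$ in an interval of fixed width centered at $\mu$.
If $\epsilon'=T\sqrt{\kappa_0/\gamma\eta}\to0$, then $\sigma/A(\mu)-1$,
$S$ and $L_0-\pi^2/3$ are $O(\epsilon')$, uniformly in the volume.}

To see this, note that
$|U_{\alpha\beta}|^2=4\eta^2|G_{\alpha\beta}|^2$ for $\alpha\ne\beta$.
Hence $A=2\pi\eta\rho\,\overline{r^2}$ and
$\sum(X_\alpha-X_\beta)^4\langle|U_{\alpha\beta}|^2\rangle
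=4\pi\eta\rho\Omega\,\overline{r^4}$. With the two samples of Eq.\
(\ref{coupling}),
\[
|A(E)-A(\mu)|\le\frac{1}{2\Omega}\sum_{\alpha,\beta}(X_\alpha-X_\beta)^2
\left\langle|U_{\alpha\beta}-\tilde U_{\alpha\beta}|
\left(|U_{\alpha\beta}|+|\tilde U_{\alpha\beta}|\right)\right\rangle .
\]
We apply the Cauchy-Schwarz inequality and let $E\to\mu$. The limit is
permitted because $\|G\|\le1/\eta$ makes $A$, $\rho$ and
$\overline{r^4}$ smooth. The result is
$|A'|\le4\pi\rho\,(\eta\,\overline{r^4}/\gamma)^{1/2}$, which is Eq.\
(\ref{kubo}). Inside the given interval, $A(\mu+xT)/A(\mu)$ therefore
lies between $\exp(\pm2\epsilon'|x|)$.

Outside the interval we use an elementary comparison, which also appears
in Ref.\ \cite{Gao26}. With $X=\mathrm{diag}(X_\alpha)$ we have
$A=2\eta^2\langle\|G[X,H]G\|_2^2\rangle/\Omega$. Furthermore,
$G(E)=CG(\mu)=G(\mu)C$ with $C=1-(E-\mu)G(E)$. It follows that
\begin{equation}
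A(E)\le\left(1+|E-\mu|/\eta\right)^4A(\mu). \label{crude}
\end{equation}
Since $\omega(x)\le\exp(-|x|)$, these energies contribute less than any
power of $T$ to $J_k$. Thus $J_k=\int x^k\omega\,dx+O(\epsilon')$ for
$k=0,1,2$, and (ii) follows from Eq.\ (\ref{coeff}).

Equation (\ref{crude}) alone gives only $|d\ln A/dE|\le4/\eta$, so Eq.\
(\ref{kubo}) gains a factor of order $\sqrt{\gamma/\kappa\eta}$. For
ordinary diffusion $\kappa=6$, and $\kappa$ is bounded whenever the
moments scale with a single length. We have not proved such a bound at
the MIT. For $p=1$, however, the much weaker condition $\kappa=o(1/T)$
already suffices.

We finally turn to the prefactors, for which we need the Sommerfeld
expansion with a controlled remainder. Here we use the change of measure
of Refs.\ \cite{Har74,ChaCFS86}, continued to complex energies. This
part also applies to Gaussian disorder.

(iii) \textit{Consider the Landauer case, with $P$ either the Lorentzian
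(\ref{model}) or a centered Gaussian of variance $\gamma^2$. Let
$\Lambda=2+\ln[M/g(\mu)]$, $\Delta=\gamma/\sqrt{5n\Lambda}$ and
$\epsilon_1=T/\Delta$. As $\epsilon_1\to0$, one has
$\sigma=A(\mu)[1+O(\epsilon_1^2)]$ and}
\begin{align}
S&=-\frac{\pi^2}{3}\,T\,\frac{g'}{g}+O(\epsilon_1^3), \label{mott}\\
L_0&=\frac{\pi^2}{3}+\pi^4T^2\left[\frac{8}{45}\frac{g''}{g}
-\frac19\left(\frac{g'}{g}\right)^2\right]+O(\epsilon_1^4). \label{wf}
\end{align}
\textit{Here $g$ and its derivatives are taken at $\mu$, they satisfy
$T^kg^{(k)}/g=O(\epsilon_1^k)$, and the constants do not depend on the
sample.}

For the proof, let $\hat g\in[0,M]$ be the conductance of one sample at
energy $\mu$. A shift of the energy is an opposite shift of all $V_j$,
so that
\begin{equation}
g(\mu+\delta)=\langle\hat gZ\rangle,\qquad
Z=\prod_{j=1}^n\frac{P(V_j+\delta)}{P(V_j)} .
\end{equation}
This formula continues $g$ analytically to $|\delta|\le\gamma/2$. For
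these complex $\delta$, as well as for all real $\delta$, we have
\begin{equation}
\langle|Z|^\lambda\rangle\le\exp(5n\lambda^2|\delta|^2/\gamma^2),
\qquad\lambda\ge1. \label{Z}
\end{equation}
For Gaussian $P$ this follows by direct integration. For Lorentzian $P$
consider
\[
\ell(v)=\ln\left|\frac{P(v+\delta)}{P(v)}\right|
=-\ln\left|1+\frac{\delta}{v+i\gamma}\right|
-\ln\left|1+\frac{\delta}{v-i\gamma}\right| .
\]
If $|\delta|\le\gamma/2$, then $|\ell|\le3|\delta|/\gamma$. The two terms
are bounded and harmonic in the upper and lower half-plane,
respectively. The Poisson formula thus gives
$\langle\ell\rangle=-\ln|1+\delta^2/4\gamma^2|\le|\delta|^2/2\gamma^2$.
If $\delta$ is real, then $|\ell|\le|\delta|/\gamma$, and
$\langle\ell\rangle\le0$ by Jensen's inequality. Hoeffding's lemma
\cite{Hoe63} states that $|\ell|\le\ell_0$ implies
$\langle\exp(\lambda\ell)\rangle
\le\exp(\lambda\langle\ell\rangle+\lambda^2\ell_0^2/2)$. Together with
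independence, it yields Eq.\ (\ref{Z}) in both cases.

H\"older's inequality and $\hat g\le M$ now give
\[
\frac{|g(\mu+\delta)|}{g(\mu)}
\le\left[\frac{M}{g(\mu)}\right]^{1/\lambda}
\langle|Z|^\lambda\rangle^{1/\lambda}
\le\exp\left(\frac{\Lambda}{\lambda}
+\frac{\lambda|\delta|^2}{\Lambda\Delta^2}\right).
\]
In the disc $|\delta|\le\Delta$, which lies inside
$|\delta|\le\gamma/2$, we take $\lambda=\Lambda$. The ratio is then at
most $\exp(2)$, and Cauchy's estimate gives
$|g^{(k)}|\le\exp(2)\,k!\,g/\Delta^k$. For real $\delta$ with
$|\delta|\ge\Delta$, the ratio is at most $\exp(2|\delta|/\Delta)$. This
follows by taking $\lambda=\Lambda\Delta/|\delta|$ if
$|\delta|\le\Lambda\Delta$, and from $g(\mu+\delta)\le M$ otherwise. We
use the Taylor series for $|\delta|\le\Delta/2$ and these growth bounds
for $|\delta|>\Delta/2$. For all real $x$ we obtain
\[
\frac{g(\mu+xT)}{g(\mu)}=\sum_{k=0}^3\frac{a_kx^k}{k!}
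+O\left(\epsilon_1^4x^4\exp(2\epsilon_1|x|)\right),\qquad
a_k=\frac{T^kg^{(k)}}{g}=O(\epsilon_1^k).
\]
For $\epsilon_1\le1/4$ we may integrate this against $x^k\omega$, with
the result
\[
J_0=1+\tfrac12m_2a_2+O(\epsilon_1^4),\quad
J_1=m_2a_1+O(\epsilon_1^3),\quad
J_2=m_2+\tfrac12m_4a_2+O(\epsilon_1^4).
\]
Inserting these into Eq.\ (\ref{coeff}) and using
$m_4-m_2^2=16\pi^4/45$ proves (iii). The leading terms are the familiar
ones, Eq.\ (\ref{mott}) being Mott's formula \cite{CutM69}. What (iii)
adds is a bound on the remainder which is valid at the mobility edge.

Only at this point do we invoke the scaling hypothesis. Let $n$ and $M$
be $O(L^d)$, choose units in which $TL^z\to1$, and let $T\to0$ at fixed
$y=(\mu-E_c)L^{1/\nu}$. Assume that $g(\mu)\to\mathcal{F}(y)>0$. Then
$\epsilon_1=O(L^{d/2-z}\sqrt{\ln L})$. For $z>d/2$, result (iii) gives
\begin{equation}
\frac{\sigma}{T^{(d-2)/z}}\to\mathcal{F}(y),\qquad
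\frac{K}{T^{1+(d-2)/z}}\to\frac{\pi^2}{3}\,\mathcal{F}(y).
\end{equation}
Thus $\sigma$ and $K/T$ obey Eq.\ (\ref{scaling}) with the same scaling
function, up to the factor $\pi^2/3$.

Assume further that scaling extends to two derivatives at the Fermi
energy, $L^{-k/\nu}g^{(k)}(\mu)\to\mathcal{F}^{(k)}(y)$ for $k=1,2$, and
that also $z>d-1/\nu$. Then $\epsilon_1^2=o(TL^{1/\nu})$, so the
remainders in Eqs.\ (\ref{mott}) and (\ref{wf}) are negligible. We find
\begin{align}
\frac{S}{T^{1-1/\nu z}}&\to-\frac{\pi^2}{3}\,
\frac{\mathcal{F}'(y)}{\mathcal{F}(y)},\\
\frac{L_0-\pi^2/3}{T^{2-2/\nu z}}&\to
\pi^4\left[\frac{8}{45}\frac{\mathcal{F}''(y)}{\mathcal{F}(y)}
-\frac19\left(\frac{\mathcal{F}'(y)}{\mathcal{F}(y)}\right)^2\right].
\end{align}
Both conditions on $z$ hold for $z=d$, and no assumption is needed about
the other energies in the thermal window. The prefactors are therefore
fixed by $\nu z$ alone. For the value $1/\nu z=0.31$ of Ref.\
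\cite{VilRSM00a}, they are $T^{0.69}$ for $S$ and $T^{1.38}$ for
$L_0-\pi^2/3$.

%%% Conclusion

In conclusion, an arbitrarily weak Lorentzian component of the disorder
prevents the mean conductance from varying appreciably on energy scales
below $\sqrt{\gamma\ETh}$. Within linear response, and with coherence
cut off at $\tau_\varphi\propto T^{-p}$, $p<2$, this proves that $S$
vanishes and that the Wiedemann-Franz law holds as $T\to0$ on both sides
of the MIT and at the transition itself. It remains open whether the
threshold $p=2$ is optimal, and whether a bound of the form (\ref{main})
holds for pure box or Gaussian disorder.

\begin{thebibliography}{99}

\bibitem{AbrALR79}
E. Abrahams, P.~W. Anderson, D.~C. Licciardello, and T.~V. Ramakrishnan,
Phys. Rev. Lett. \textbf{42}, (1979) 673.

\bibitem{KraM93}
B. Kramer and A. MacKinnon, Rep. Prog. Phys. \textbf{56}, (1993) 1469.

\bibitem{Weg76}
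F. Wegner, Z. Phys. B \textbf{25}, (1976) 327.

\bibitem{BelK94}
D. Belitz and T.~R. Kirkpatrick, Rev. Mod. Phys. \textbf{66}, (1994) 261.

\bibitem{SivI86}
U. Sivan and Y. Imry, Phys. Rev. B \textbf{33}, (1986) 551.

\bibitem{EndB94}
J.~E. Enderby and A.~C. Barnes, Phys. Rev. B \textbf{49}, (1994) 5062.

\bibitem{VilRS99}
C. Villagonzalo, R.~A. R\"omer, and M. Schreiber, Eur. Phys. J. B
\textbf{12}, (1999) 179.

\bibitem{ImrA10}
Y. Imry and A. Amir, in \textit{50 Years of Anderson Localization}
(World Scientific, Singapore, 2010), arXiv:1004.0966.

\bibitem{YamAEH17}
K. Yamamoto, A. Aharony, O. Entin-Wohlman, and N. Hatano, Phys. Rev. B
\textbf{96}, (2017) 155201.

\bibitem{VilRSM00a}
C. Villagonzalo, R.~A. R\"omer, M. Schreiber, and A. MacKinnon,
arXiv:cond-mat/0009425 (2000).

\bibitem{VilRSM00b}
C. Villagonzalo, R.~A. R\"omer, M. Schreiber, and A. MacKinnon,
Phys. Rev. B \textbf{62}, (2000) 16446.

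\bibitem{WafPL99}
S. Waffenschmidt, C. Pfleiderer, and H. v.~L\"ohneysen, Phys. Rev. Lett.
\textbf{83}, (1999) 3005.

\bibitem{CroR05}
A. Croy and R.~A. R\"omer, arXiv:cond-mat/0509405 (2005).

\bibitem{BelH07}
J.~V. Bellissard and P.~D. Hislop, Ann. Henri Poincar\'e \textbf{8},
(2007) 1.

\bibitem{Gao26}
Y. Gao, preprint, arXiv:2612.44282.

\bibitem{Har74}
A.~B. Harris, J. Phys. C \textbf{7}, (1974) 1671.

\bibitem{ChaCFS86}
J.~T. Chayes, L. Chayes, D.~S. Fisher, and T. Spencer, Phys. Rev. Lett.
\textbf{57}, (1986) 2999.

\bibitem{CheT61}
G.~V. Chester and A. Thellung, Proc. Phys. Soc. \textbf{77}, (1961) 1005.

\bibitem{Kub57}
R. Kubo, J. Phys. Soc. Japan \textbf{12}, (1957) 570.

\bibitem{Gre58}
D.~A. Greenwood, Proc. Phys. Soc. \textbf{71}, (1958) 585.

\bibitem{Llo69}
P. Lloyd, J. Phys. C \textbf{2}, (1969) 1717.

\bibitem{SleO99}
K. Slevin and T. Ohtsuki, Phys. Rev. Lett. \textbf{82}, (1999) 382.

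\bibitem{Tho77}
D.~J. Thouless, Phys. Rev. Lett. \textbf{39}, (1977) 1167.

\bibitem{RoyK07}
D. Roy and N. Kumar, Phys. Rev. B \textbf{76}, (2007) 092202.

\bibitem{Bro95}
P.~W. Brouwer, Phys. Rev. B \textbf{51}, (1995) 16878.

\bibitem{Oli09}
R.~I. Oliveira, Ann. Appl. Probab. \textbf{19}, (2009) 1200.

\bibitem{Sep26}
A. Sepehri, preprint, arXiv:2609.32067.

\bibitem{Hoe63}
W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, (1963) 13.

\bibitem{CutM69}
M. Cutler and N.~F. Mott, Phys. Rev. \textbf{181}, (1969) 1336.

\end{thebibliography}

\end{document}
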